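\documentclass[fleqn]{amsart}
\usepackage{amssymb, amsmath, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On $k$-moves, quantum invariants and the Hopf crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mroczkowski defined $k$-moves on links in $S^3$ and proved that they preserve, up to sign, the Jones polynomial at a primitive $k$-th root of unity.
We extend this theorem, with an explicit sign, to the colored quantum invariants of all simple Lie algebras, and in particular to the HOMFLYPT polynomial.
For $k=3$, we show that $3$-moves generate Habiro's $C_4$-move and that every knot is $3$-equivalent to the unknot. This settles one of the two cases left open by Mroczkowski.
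We also show that the Hopf crossing number is bounded on a family of nontrivial torus knots $T(m,n)$ if and only if $|m-n|$ is bounded.
\end{abstract}
\maketitle

\section{Introduction}
Moves that add a fixed number of twists to a link go back to Fox \cite{Fo} (see also \cite{Ptk}).
For such a move, one would like to know which invariants it preserves and whether it can untie every knot.

In \cite{M2}, Mroczkowski introduced the $k$-move, which makes a strand wind $k$ more times along a fiber of the Hopf map $p:S^3\to S^2$.
His main theorem states that, for $k\ge 3$, a $k$-move multiplies the value of the Jones polynomial at a primitive $k$-th root of unity by $(-1)^{k+1}$.
He deduced that there are infinitely many classes of knots modulo $k$-moves for $k\ge 5$. He also showed that there is a single class for $k=1,2$, and asked whether this is so for $k=3,4$.
We know of no later progress on the theorem or on the question.

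We extend the theorem from the two-dimensional representation of $\mathfrak{sl}_2$ to all simple Lie algebras and all admissible colors.
At $q=e^{\pi i/k}$, a $k$-move on a component with color $\lambda$ multiplies the normalized quantum invariant by
\[(-1)^{(k+1)\ip{\lambda}{2\rho}}\]
(see Theorem~\ref{thm:quantum}; in the non simply laced cases, $k$ is a multiple of the lacing number).
This follows from a formula for modular categories (Proposition~\ref{pro:modular}).
For the HOMFLYPT polynomial, a primitive $2k$-th root of unity $s$ and $0<N<k$, it gives
\[P_{L'}(s^N,s-s^{-1})=(-1)^{(k+1)(N-1)}P_L(s^N,s-s^{-1}).\]
The theorem of \cite{M2} is the case $N=2$. The new invariants separate infinitely many classes that this case cannot tell apart.

For $k=3$, we show that knots have no nontrivial invariant at all: every knot is $3$-equivalent to the unknot (see Theorem~\ref{thm:three}). We do not settle the case $k=4$.

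The {\it Hopf crossing number} $h(L)$ is the least number of double points of $p(L)$ over all generic positions of $L$ (see \cite{F},\cite{M1}).
It was suggested in \cite{M2} that $h$ is unbounded on the torus knots $T(2,n)$, with the remark that the main theorem there cannot prove it. Upper bounds and the first few values were given in \cite{M3}.
We confirm this suggestion and find all families of torus knots on which $h$ is bounded (see Theorem~\ref{thm:torus}).

Our methods owe several ideas to earlier work. Lackenby \cite{La} and Gilmer \cite{G} used the finite order of the twist in a modular category to show that quantum invariants behave well under Fox's congruence and under surgeries with denominator divisible by a given integer. Section~\ref{sec:quantum} applies this idea to $k$-moves.
Groups of exponent $3$ were used by Dabkowski and Przytycki \cite{DP} to obstruct a different move, also called the $3$-move. We use a commutator calculation in the spirit of Levi and van der Waerden \cite{LW} to construct moves instead.
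Drilling out fibers to obtain finitely many parent manifolds is familiar from the theory of shadows \cite{CT}.

In section~\ref{sec:bands}, we express $k$-moves as twists along Hopf bands. Section~\ref{sec:three} treats $k=3$. Section~\ref{sec:quantum} contains Theorem~\ref{thm:quantum} and its corollaries, and section~\ref{sec:appl} contains an example for $k=6$ and the result on torus knots.

\section{Arrow diagrams and Hopf bands}\label{sec:bands}
Links are oriented, $I=[0,1]$ and $[x,y]=xyx^{-1}y^{-1}$. Two fibers of $p$ have linking number $+1$. The torus knot $T(m,n)$ is defined for coprime $m,n\in\Z$ and is right handed if $mn>0$.
The preimage under $p$ of a circle is an unknotted torus, on which the fiber is the $(1,1)$ curve. Thus the $(m,n)$ curve has intersection number $\pm(m-n)$ with the fiber.

A link that misses one fiber lies in a fibered solid torus $B\times S^1$, where $B$ is a disk. Its {\it arrow diagram} is its projection to $B$, with crossing information and with an arrow for each passage through $B\times\{1\}$ (see \cite{M1}).
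A {\it $k$-move} adds or removes $k$ consecutive arrows pointing the same way. Links related by $k$-moves and isotopies are {\it $k$-equivalent} \cite{M2}.

A {\it Hopf band} is an unknotted annulus $A\subset S^3$ whose boundary circles, oriented in parallel, have linking number $+1$.
Suppose that $L$ meets a collar $A\times I$ in vertical arcs. The {\it $n$-fold twist along $A$} replaces these arcs with their images under the map that rotates each $A\times\{t\}$ by the angle $2\pi nt$.

\begin{lemma}\label{lem:band}
Up to isotopy, the $k$-moves are exactly the $\pm k$-fold twists along Hopf bands that meet the link in one point.
A $\pm k$-fold twist along any Hopf band is a composition of $k$-moves. In particular, $T(m,n)$ is $k$-equivalent to $T(m+k(n-m),n+k(n-m))$.
\begin{proof}
Let $\alpha\subset B$ be a short arc crossing one strand of a diagram. Then $p^{-1}(\alpha)$ is a Hopf band, and adding $k$ arrows to the strand is the $\pm k$-fold twist along it. Removing $k$ arrows amounts to adding $k$ opposite ones.

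Conversely, let $A$ meet $L$ once. An embedded annulus is determined by the knot type and the framing of its core, so an ambient isotopy takes $A\times I$ to $p^{-1}(\alpha\times I)$.
After putting the rest of $L$ in general position, we get an arrow diagram on which the twist is a $k$-move.

If $A$ meets $L$ in several points, move them onto distinct circles parallel to the core and twist along thin bands around these circles, one at a time.
For the last statement, put $T(m,n)$ on the preimage of a circle and take $\alpha$ transverse to that circle. The twist acts on the knot as the $k$-th power of the Dehn twist along the $(1,1)$ curve.
\end{proof}
\end{lemma}

Let $A$ be a Hopf band with $L\cap(A\times I)=(\{o\}\cup Z)\times I$, where $Z$ is finite and $o\notin Z$. Put $\pi=\pi_1(A\setminus Z,o)$.
For $w\in\pi$, let $L_w$ be the link obtained by replacing $\{o\}\times I$ with the graph of a loop representing $w$. We read words from top to bottom.
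Let $N_k$ be the normal subgroup of $\pi$ generated by the $k$-th powers of the simple loops that are essential in $A$. It is invariant under the homeomorphisms of $A$ that fix $o$ and preserve $Z$.

\begin{lemma}\label{lem:push}
If $w\equiv w'\bmod N_k$, then $L_w$ and $L_{w'}$ are $k$-equivalent.
\begin{proof}
Let $c$ be a simple loop that is essential in $A$. A thin neighborhood of $c$ in $A\setminus Z$ is a Hopf band. Place it at a height between $w_1$ and $w_2$ in the link $L_{w_1w_2}$. It meets this link once, and the $\pm k$-fold twist along it gives $L_{w_1c^{\pm k}w_2}$. Such insertions generate the congruence modulo $N_k$.
\end{proof}
\end{lemma}

\section{Equivalence modulo $3$ on links}\label{sec:three}
Groups of exponent $3$ are nilpotent of class at most $3$ \cite{LW}. In $\pi/N_3$, only the cubes of certain simple loops are known to be trivial. The next lemma shows that sixteen cubes are enough to kill one commutator of weight $4$.

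\begin{lemma}\label{lem:group}
Let $a,b,c,d,f$ be elements of a group such that
\[(a^{e_1}b^{e_2}c^{e_3}d^{e_4}f)^3=1\quad\mbox{for all }e_1,e_2,e_3,e_4\in\{0,1\}.\]
Then $[c^{-1},a]$ commutes with $f^{-1}[d^{-1},b]f$.
\begin{proof}
Let $g$ be $f$ or $df$, so that $g^3=1$. For any $x$, write $x_1=gxg^{-1}$ and $x_2=g^{-1}xg$. Then $(xg)^3=xx_1x_2$.
Suppose that $(xg)^3=(yg)^3=(xyg)^3=1$. Substituting $x_1=x^{-1}x_2^{-1}$ and $y_2=y_1^{-1}y^{-1}$ in $xyx_1y_1x_2y_2=1$ gives
\[xyx^{-1}\,x_2^{-1}y_1x_2y_1^{-1}\,y^{-1}=1,\]
that is,
\begin{equation}\label{eq:comm}
[y^{-1},x]=[y_1,x_2^{-1}].
\end{equation}
This holds for $(x,y)=(a,c)$, $(b,c)$ and $(ab,c)$.
Put $S=[c^{-1},a]=[c_1,a_2^{-1}]$ and $T=[c^{-1},b]=[c_1,b_2^{-1}]$. Expand both sides of (\ref{eq:comm}) for $(ab,c)$ with the identity $[z,xy]=[z,x]\,x[z,y]x^{-1}$:
\[S\,aTa^{-1}=T\,b_2^{-1}Sb_2.\]
Hence $b_2^{-1}Sb_2=T^{-1}SaTa^{-1}$, and the right side does not depend on $g$.
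The two values of $b_2$ are $f^{-1}bf$ and $f^{-1}d^{-1}bdf$. Therefore $S$ commutes with
\[(f^{-1}d^{-1}bdf)(f^{-1}bf)^{-1}=f^{-1}[d^{-1},b]f.\qedhere\]
\end{proof}
\end{lemma}

Write $A=S^1\times[-1,1]$, let $o=(0,0)$, and let $f\in\pi$ be the core $S^1\times\{0\}$. For a small $\delta>0$, let $Z$ consist of an upper row of points $(j\delta,\frac12)$ and a lower row of points $(j\delta+\frac\delta2,-\frac12)$, $j=1,\ldots,4$.

To each point of $Z$ we assign the loop that runs forward from $o$ along the core, goes straight up or down to the point, circles it, and returns the same way.
We orient this loop $z$ so that $zf$ is represented by the core with a finger pushed over the point.
Denote the loops of the upper row by $x_1,\ldots,x_4$ and those of the lower row by $y_1,\ldots,y_4$. We give the points the same names. The products $x_jx_{j+1}$ and $y_jy_{j+1}$ are simple loops around two neighboring points.

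\begin{lemma}\label{lem:XY}
The elements $X=[x_3,x_2]$ and $Y=[y_3,y_2]$ commute modulo $N_3$.
\begin{proof}
If fingers are pushed from the core over any subset of the points $x_2,y_2,x_3,y_3$, the core remains a simple essential loop. So Lemma~\ref{lem:group} applies in $\pi/N_3$ to $(a,b,c,d)=(x_2,y_2,x_3,y_3)$, and
\[\big[\,[x_3^{-1},x_2],\ f^{-1}[y_3^{-1},y_2]f\,\big]\in N_3.\]
We now apply three homeomorphisms of $A$, each of which preserves $N_3$.
One of the two Dehn twists along $S^1\times\{-\frac14\}$ fixes $f$ and all $x_j$, and sends each $y_j$ to $fy_jf^{-1}$. It removes $f$ from the relation.
One of the two half-twists exchanging $x_2$ and $x_3$ acts by $x_2\mapsto x_2x_3x_2^{-1}$, $x_3\mapsto x_2$ and fixes the other generators. It sends $[x_3^{-1},x_2]$ to $[x_2^{-1},x_2x_3x_2^{-1}]=X$.
In the same way, a half-twist in the lower row sends $[y_3^{-1},y_2]$ to $Y$.
\end{proof}
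\end{lemma}

We recall Habiro's $C_n$-moves \cite{H}, following \cite[Sections 1 and 2]{TY}. A {\it hook} in a tube consists of two clasped arcs, one with both endpoints at the top of the tube and the other with both endpoints at the bottom.
A $C_1$-move is a crossing change. A $C_{n+1}$-move is obtained from a $C_n$-move by {\it doubling} a strand, that is, by replacing it with a hook in its tubular neighborhood, before and after the move.
The sign of the clasp does not matter, since a half-twist at one end of the tube changes it.

The $C_2$-move is the delta move $\sigma_1\sigma_2^{-1}\sigma_1\leftrightarrow\sigma_2\sigma_1^{-1}\sigma_2$, which has a symmetry permuting its strands cyclically. Up to a homeomorphism of the ball, it exchanges the trivial $3$-braid and $(\sigma_1\sigma_2^{-1})^3=[\sigma_1^2,\sigma_2^2]$.
Each commutator $[\sigma_1^{\pm2},\sigma_2^{\pm2}]$ is conjugate to this braid or to its inverse. So the delta move pushes the middle strand along the commutator of two loops around the other strands, and these loops may be oriented arbitrarily.

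The $C_n$-moves are indexed by uni-trivalent trees with $n+1$ leaves and a specified edge, and this edge can be chosen freely \cite[Lemma 2.1]{TY}. There is only one such tree with five leaves. It follows that every $C_4$-move is a delta move with two of its three strands doubled.

\begin{proposition}\label{pro:C4}
Links related by a $C_4$-move are $3$-equivalent.
\begin{proof}
Let $L$ and $L'$ be the links. Take a disk $D\subset S^1\times[-1,1]$ containing $o$ and two smaller disks $E$ and $E'$ around the upper and the lower row of $Z$.
By the description above, we may assume that the move takes place in a cylinder over $D$, in which $L$ consists of the vertical strand over $o$ and of two hooks, one over $E$ and one over $E'$.
The link $L'$ is obtained by pushing the strand over $o$ along $[\partial E,\partial E']$. This can be done at any height.

We arrange the hook over $E$ as follows, from top to bottom:
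\begin{enumerate}[label=(\roman*)]
\item the strands $x_1,x_2$ enter from the top;
\item a cap creates the strands $x_3,x_4$;
\item the strands $x_2,x_3$ make a full twist;
\item all four strands are vertical;
\item a cup joins $x_1$ to $x_2$, and $x_3,x_4$ leave through the bottom.
\end{enumerate}
The hook over $E'$ is arranged in the same way and at the same heights. At the heights (iv), attach a thin band to $D$, missing $L$, so as to form a Hopf band $A$. Then $L\cap(A\times I)=(\{o\}\cup Z)\times I$, and Lemmas~\ref{lem:push} and~\ref{lem:XY} apply.

Put $u=x_1x_2$ and $v=y_1y_2$. At the heights (i), the push is along $[u,v]$. Slide it down to the heights (iv). Passing the caps does not change it.
Passing the full twist, whose sign we are free to choose, fixes $x_1$ and replaces $x_2$ with $(x_2x_3)x_2(x_2x_3)^{-1}=x_2X$. Similarly, $y_2$ is replaced with $y_2Y$. Thus $L'=L_{[uX,vY]}$.

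By Lemma~\ref{lem:XY}, $[X,vY]\equiv[X,v]$ modulo $N_3$. Using $[xy,z]=x[y,z]x^{-1}[x,z]$ twice, we get
\[[uX,vY]\equiv u[X,v]u^{-1}\,[u,vY]=[uX,v]\,[u,v]^{-1}\,[u,vY]\mod N_3.\]
By Lemma~\ref{lem:push}, it remains to see that the push along the last product gives a link isotopic to $L$.

Let $w'$ be a word in $u,y_1,\ldots,y_4$ that becomes trivial when $u=1$. We claim that $L_{ww'}$ is isotopic to $L_w$ for all $w$.
Indeed, $w'$ is represented by a loop that misses the segment joining $x_1$ to $x_2$. So the cup joining these strands can be pulled up past the graph of $w'$. The loop $w'$ is null-homotopic in the complement of the six remaining points, so its graph can now be straightened. Then the cup is pushed back down.

The claim removes $[u,vY]$ and then $[u,v]^{-1}$. The same argument with the other cup removes $[uX,v]$.
\end{proof}
\end{proposition}

Let $v_2$ and $v_3$ be the additive Vassiliev invariants of orders $2$ and $3$ that equal $1$ on the right handed trefoil, with $v_3$ changing sign under mirror image. We use two known facts.
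First, $\mathbf v=(v_2,v_3)$ induces an isomorphism from the group of knots modulo $C_4$-moves, under connected sum, onto $\Z^2$. This is Habiro's theorem (\cite{H}, \cite[Theorem 1.7]{TY}) together with the determination of the invariants of order at most $3$ (see \cite{CDM}).
Second, by \cite{AL},
\[\mathbf v(T(m,n))=\frac{(m^2-1)(n^2-1)}{24}\left(1,\frac{mn}{6}\right).\]

\begin{theorem}\label{thm:three}
Every knot is $3$-equivalent to the unknot.
\begin{proof}
Let $H\subset\Z^2$ be the set of values of $\mathbf v$ on the knots that are $3$-equivalent to the unknot. By Proposition~\ref{pro:C4} and the first fact, every knot $K$ with $\mathbf v(K)\in H$ is $3$-equivalent to the unknot. So we need to show that $H=\Z^2$.

Connected sum respects $3$-equivalence, as a summand can be tied in a small ball away from the band of a move. Hence $H$ is closed under addition.
Suppose that $K$ is $3$-equivalent to the unknot, and choose $K'$ with $\mathbf v(K')=-\mathbf v(K)$. Then $K'$ is $3$-equivalent to $K'\sharp K$, on which $\mathbf v$ vanishes. So $\mathbf v(K')\in H$, and $H$ is a subgroup.

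By Lemma~\ref{lem:band}, the trivial knots $T(-1,0)$, $T(0,1)$ and $T(-1,1)$ are $3$-equivalent to $T(2,3)$, $T(3,4)$ and $T(5,7)$. Therefore $H$ contains $(1,1)$, $(5,10)$ and $(48,280)$. It then contains $(0,5)$ and $(0,232)$, and hence $(0,1)$.
\end{proof}
\end{theorem}

\section{Quantum invariants and the $k$-moves}\label{sec:quantum}
Let $\mathcal C$ be a modular category over $\C$ (see \cite{BK}). A simple object $X$ has a dimension $d_X$ and a twist $\theta_X$. All sums over $X$ run over the isomorphism classes of simple objects.
Let $\mathcal F$ be the Reshetikhin--Turaev invariant of framed colored links, with value $d_X$ on the $0$-framed unknot colored by $X$.

The number $\tau=\sum_X d_X^2\theta_X^{-1}$ is not zero, and the following blow-down formula holds \cite[Section 3.1]{BK}. Let $U$ be an unknot with framing $-1$ in the complement of a framed colored link $M$. Let $M^+$ be obtained from $M$ by a right handed full twist along a disk bounded by $U$. Then
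\begin{equation}\label{eq:blow}
\sum_X d_X\,\mathcal F(M\cup U_X)=\tau\,\mathcal F(M^+),
\end{equation}
where $U_X$ is $U$ colored by $X$.

Suppose that $\mathcal C$ is graded by an abelian group $G$, and write $|X|\in G$ for the degree of a simple object. Let $Q:G\to\C^*$ be a quadratic form. This means that $Q(-g)=Q(g)$ and that
\[b(g,g')=\frac{Q(g+g')}{Q(g)Q(g')}\]
is a bicharacter. In particular, $b(g,g)=Q(g)^2$. We assume that
\begin{equation}\label{eq:hyp}
\theta_X^k=Q(|X|)\quad\mbox{for every simple object $X$.}
\end{equation}
By semisimplicity, the $k$-th power of the twist is then the scalar $Q(g)$ on any tensor product of simple objects with total degree $g$. Put
\[\epsilon(g)=Q(g)^{-k}\,\tau^{-1}\sum_X d_X^2\theta_X^{-1}\,b(g,|X|).\]

\begin{proposition}\label{pro:modular}
Assume (\ref{eq:hyp}). Let the components $L_1,\ldots,L_c$ of $L$ be colored by simple objects of degrees $g_1,\ldots,g_c$, and let $L'$ be obtained by a $k$-move on $L_1$. Give all components of $L$ and $L'$ the zero framing.
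Then $\lk(L_1',L_j')-\lk(L_1,L_j)=km_j$ for some integers $m_j$, $j\ge2$, and
\[\mathcal F(L')=\epsilon(g_1)\prod_{j\ge2}b(g_1,g_j)^{m_j}\ \mathcal F(L).\]
In particular, if $\theta_X^k=1$ for all $X$, then $\mathcal F(L')=\mathcal F(L)$.
\begin{proof}
By Lemma~\ref{lem:band}, the move is a twist along a Hopf band $A$ that meets $L$ once, in a strand $S$ of $L_1$.
Remove the full twist from $A$ inside a small ball missing $L$, and call the resulting flat annulus $A_0$. Let $U$ be a small circle around $A_0$ in that ball, with framing $-1$. It is an unknot split from $L$.
Let $M$ be obtained from $L$ by the same $\pm k$-fold twist, made along $A_0$. Then $M^+=L'$ as unframed links. The only strands of $M$ through the disk bounded by $U$ are $k$ coherently oriented strands of the first component.

The inner boundary circle of $A_0$ bounds a disk $D$ such that $D\cup A_0$ is an embedded disk. We take $D$ transverse to $L$ and meeting $U$ once. In a thin collar of $D\cup A_0$, the link $L\cup U_X$ is a trivial braid.
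Turning the picture over if necessary, we may assume that this braid is the identity of $W\otimes V$, where $V$ is the color of $S$ and $W$ is the product of the strands through $D$.
If $\ell_j$ is the intersection number of $L_j$ with $D$, then $W$ has degree
\[w=\sum_j\ell_jg_j\pm|X|.\]

In $M\cup U$, the strand $S$ goes $ek$ times around all the strands through $D$, where $e=\pm1$. We frame $M$ so that the trivial braid is replaced with the ribbon tangle
\[\theta_{W\otimes V}^{\,ek}\circ(\theta_W^{-ek}\otimes\mathrm{id}_V).\]
By (\ref{eq:hyp}), this morphism is the scalar $\big(Q(w+g_1)/Q(w)\big)^e=\big(Q(g_1)b(g_1,w)\big)^e$. Since $\mathcal F(L\cup U_X)=d_X\theta_X^{-1}\mathcal F(L)$, we get
\[\mathcal F(M\cup U_X)=Q(g_1)^{e(2\ell_1+1)}\prod_{j\ge2}b(g_1,g_j)^{e\ell_j}\cdot b(g_1,|X|)^{\pm1}d_X\theta_X^{-1}\,\mathcal F(L).\]
Multiply by $d_X$ and sum over $X$. The sign in $b(g_1,|X|)^{\pm1}$ does not affect the sum, because $X$ and its dual have the same dimension, the same twist and opposite degrees. By (\ref{eq:blow}),
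\begin{equation}\label{eq:framed}
\mathcal F(M^+)=Q(g_1)^{e(2\ell_1+1)+k}\,\epsilon(g_1)\prod_{j\ge2}b(g_1,g_j)^{e\ell_j}\ \mathcal F(L).
\end{equation}

The inserted tangle adds $ek\ell_j$ to the linking number of the first and the $j$-th component, so $m_j=e\ell_j$. It adds $ek(2\ell_1+1)$ to the framing of the first component and does not change the other framings.
The full twist along $U$ adds $k^2$ to the first framing and changes no linking number. Hence
\[\mathcal F(M^+)=\theta_V^{\,ek(2\ell_1+1)+k^2}\mathcal F(L')=Q(g_1)^{e(2\ell_1+1)+k}\mathcal F(L').\]
Comparing with (\ref{eq:framed}) gives the formula. For the last statement, take $G=0$.
\end{proof}
\end{proposition}

Let $\mathfrak g$ be a simple complex Lie algebra, with weight lattice $\Lambda$, root lattice $R$, highest root $\alpha_0$ and half sum of positive roots $\rho$.
Normalize the invariant form so that $\ip\alpha\alpha=2$ for short roots. Then $\ip\lambda\alpha\in\Z$ for $\lambda\in\Lambda$ and $\alpha\in R$. The {\it lacing number} is $\ip{\alpha_0}{\alpha_0}/2\in\{1,2,3\}$.

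Let $k$ be a multiple of the lacing number, and put $q^x=e^{\pi ix/k}$. A dominant weight $\mu$ is {\it admissible} if $\ip{\mu+\rho}{\alpha_0}<k$.
When there are such weights, they index the simple objects of a modular category obtained from $U_q(\mathfrak g)$ \cite[Section 3.3]{BK}. This category is graded by $\Lambda/R$, and
\[\theta_\mu=q^{\ip\mu{\mu+2\rho}},\qquad d_\mu=\prod_{\alpha>0}\frac{\sin(\pi\ip{\mu+\rho}\alpha/k)}{\sin(\pi\ip\rho\alpha/k)}.\]
Its invariant $\mathcal F$ is the value at $q$ of the usual quantum $\mathfrak g$-invariant of links.
For a $0$-framed link $L$ with admissible colors $\lambda_1,\ldots,\lambda_c$, we use the normalization
\[J_L=q^{-2\sum_{i<j}\lk(L_i,L_j)\ip{\lambda_i}{\lambda_j}}\,\mathcal F(L).\]

\begin{theorem}\label{thm:quantum}
Let $\mathfrak g$ be a simple Lie algebra and let $k$ be a multiple of its lacing number. Let $L$ be a link colored by admissible weights, and let $L'$ be obtained by a $k$-move on a component with color $\lambda$. Then, at $q=e^{\pi i/k}$,
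\[J_{L'}=(-1)^{(k+1)\ip\lambda{2\rho}}J_L.\]
\begin{proof}
The function $Q(\mu)=\theta_\mu^k=e^{\pi i\ip\mu{\mu+2\rho}}$ depends only on $\mu$ modulo $R$, because $\ip\alpha\alpha$ is even and $\ip\Lambda\alpha\subset\Z$ for every root $\alpha$. It is even, because $2\rho\in R$. So it is a quadratic form on $\Lambda/R$, with $b(\mu,\mu')=e^{2\pi i\ip\mu{\mu'}}$, and Proposition~\ref{pro:modular} applies.
The factors $b(\lambda,\lambda_j)^{m_j}=q^{2km_j\ip\lambda{\lambda_j}}$ cancel against the change of the normalizing factor. Thus $J_{L'}=\epsilon(\lambda)J_L$.

We compute $\epsilon(\lambda)$ by completing the square in a Gauss sum. For $x\in\Lambda$, put
\[\varphi(x)=q^{-\ip xx}\prod_{\alpha>0}\sin^2\frac{\pi\ip x\alpha}{k},\qquad \psi(x)=e^{2\pi i\ip\lambda x}.\]
Then $d_\mu^2\theta_\mu^{-1}$ is a fixed nonzero multiple of $\varphi(\mu+\rho)$, and $b(\lambda,\mu)=e^{-2\pi i\ip\lambda\rho}\psi(\mu+\rho)$.

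Let $\Gamma\subset R$ be the lattice spanned by the vectors $2k\alpha/\ip\alpha\alpha$, where $\alpha$ runs over the roots. Both $\varphi$ and $\psi$ are invariant under the Weyl group and under translations by $\Gamma$.
These transformations generate the affine Weyl group with walls $\ip x\alpha\in k\Z$. The function $\varphi$ vanishes on the walls, and the weights in the open fundamental alcove are the $\mu+\rho$ with $\mu$ admissible. Therefore
\[\epsilon(\lambda)=Q(\lambda)^{-k}\,e^{-2\pi i\ip\lambda\rho}\ \frac{\sum_{x\in\Lambda/\Gamma}\varphi(x)\psi(x)}{\sum_{x\in\Lambda/\Gamma}\varphi(x)}.\]
The shift $x\mapsto x+k\lambda$ does not change the squared sines, so
\[\varphi(x+k\lambda)\psi(x+k\lambda)=e^{\pi ik\ip\lambda\lambda}\varphi(x).\]
Hence the fraction equals $e^{\pi ik\ip\lambda\lambda}$, and
\[\epsilon(\lambda)=e^{-\pi ik\ip\lambda{\lambda+2\rho}}\,e^{-2\pi i\ip\lambda\rho}\,e^{\pi ik\ip\lambda\lambda}=(-1)^{(k+1)\ip\lambda{2\rho}}.\qedhere\]
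\end{proof}
\end{theorem}

For $\mathfrak g=\mathfrak{sl}_2$, we obtain the colored Jones polynomials.

\begin{corollary}\label{cor:colored}
Color a link by representations of $\mathfrak{sl}_2$ of dimensions less than $k$. A $k$-move on a component whose color has dimension $n$ multiplies its normalized colored Jones polynomial at $q=e^{\pi i/k}$ by $(-1)^{(k+1)(n-1)}$.
\end{corollary}

Let $P_L(a,z)$ be the HOMFLYPT polynomial. It equals $1$ on the unknot and satisfies $a^{-1}P_{L_+}-aP_{L_-}=zP_{L_0}$. The Jones polynomial is $V_L(t)=P_L(t,t^{1/2}-t^{-1/2})$.

\begin{corollary}\label{cor:homfly}
Let $L$ and $L'$ be related by a $k$-move, let $s$ be a primitive $2k$-th root of unity, and let $0<N<k$. Then
\[P_{L'}(s^N,s-s^{-1})=(-1)^{(k+1)(N-1)}P_L(s^N,s-s^{-1}).\]
\begin{proof}
For $N=1$, both sides equal $1$. For $N\ge2$, color all components by the vector representation of $\mathfrak{sl}_N$. Its highest weight $\lambda$ satisfies $\ip{\lambda+\rho}{\alpha_0}=N$, $\ip\lambda{2\rho}=N-1$ and $\ip\lambda\lambda=1-\frac1N$, so it is admissible.
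Let $\ell$ be the sum of the linking numbers of $L$. By \cite{Tu},
\[P_L(q^{-N},q^{-1}-q)=\pm\,\theta_\lambda^{-2\ell}\,\mathcal F(L)/d_\lambda=\pm\,q^{-2(N-1)\ell}J_L/d_\lambda,\]
where the sign depends only on the number of components. A $k$-move changes $\ell$ by a multiple of $k$, and $q^{2k}=1$. So Theorem~\ref{thm:quantum} gives the claim for $s=q^{-1}$. The other primitive roots are Galois conjugates of this one.
\end{proof}
\end{corollary}

The case $N=2$ is the main theorem of \cite{M2}. The restriction on $N$ is needed. For $N=0$ or $N=k$, the value on a knot is that of the Alexander polynomial at $s^2$. It has absolute value $k+1$ for $T(k,k+1)$, which is one $k$-move away from the unknot.

\section{Applications}\label{sec:appl}
The following example shows that Theorem~\ref{thm:quantum} is strictly stronger than its special case in \cite{M2}.

\begin{proposition}
Let $E_n$, $n\ge0$, be the connected sum of $2n$ figure-eight knots. The Jones polynomial of $E_n$ equals $1$ at all primitive third and sixth roots of unity, but no two of the knots $E_n$ are $6$-equivalent.
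\begin{proof}
The figure-eight knot has $V=t^2-t+1-t^{-1}+t^{-2}$ and $P=a^2+a^{-2}-1-z^2$. The first polynomial equals $1$ at the primitive third roots of unity and $-1$ at the primitive sixth roots.
For $s=e^{\pi i/6}$ and $N=3$, we have $a^2=z^2=-1$, so the second equals $-2$. Thus $P_{E_n}(s^3,s-s^{-1})=4^n$, and Corollary~\ref{cor:homfly} applies.
\end{proof}
\end{proposition}

We next study the Hopf crossing number. Instead of reducing the numbers of arrows modulo $k$, we let them tend to infinity.

Let $K$ be a knot and let $F=F_1\cup\ldots\cup F_r$ be a union of fibers of $p$ disjoint from $K$. Let $T_j$ be the boundary of a thin fibered neighborhood of $F_j$. Denote its meridian by $\mu_j$ and its fiber by $f_j$, with coherent orientations for all $j$.

Let $\nu\in\Z^r$ satisfy $\sum\nu_j=0$. Surgery on $F$ with the slopes $\mu_j+\nu_jf_j$ gives a circle bundle over $S^2$ with the same Euler number as before. So it gives $S^3$ with its Hopf fibration, and the cores of the new solid tori are fibers. Let $K(\nu)$ be the image of $K$.
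Performing the surgery $\nu$ and then the surgery $\nu'$ on the new cores is the same as performing $\nu+\nu'$.

\begin{lemma}\label{lem:finite}
For every $c$, there is a finite list of pairs $(K,F)$ such that each knot with Hopf crossing number at most $c$ is of the form $K(\nu)$ for a pair on the list.
\begin{proof}
Such a knot has an arrow diagram with at most $c$ crossings \cite{M1}. Erasing the arrows leaves one of finitely many classical diagrams. Let $K$ be the knot given by this classical diagram, and choose a short arc $\alpha$ across each of its edges.
Restoring the arrows on an edge is an $n$-fold twist along $p^{-1}(\alpha)$, for some $n\in\Z$. This twist is the surgery with parameters $n$ and $-n$ on the two boundary fibers of $p^{-1}(\alpha)$. We take for $F$ the union of all these fibers.
\end{proof}
\end{lemma}

If $|m|,|n|\ge2$, then $|m-n|$ is determined by the knot type of $T(m,n)$.
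The next proof uses standard facts on Seifert fibered spaces and on the JSJ decomposition (see \cite{Ja}), as well as Thurston's hyperbolization and hyperbolic Dehn filling theorems (see \cite{Th}).

\begin{theorem}\label{thm:torus}
The Hopf crossing number is bounded on a family of nontrivial torus knots $T(m,n)$ if and only if $|m-n|$ is bounded on this family.
\begin{proof}
Fix $a=n-m\neq0$. As in Lemma~\ref{lem:band}, a twist along a union of fibers takes $T(m,n)$ to $T(m+a,n+a)$. This twist does not change the projection of a generic perturbation of the knot. There are finitely many residues of $m$ modulo $a$, so $h$ is bounded on the knots $T(m,m+a)$. This proves the `if' part.

Suppose that the `only if' part fails. By Lemma~\ref{lem:finite}, there are a pair $(K,F)$ and a sequence of vectors $\nu$ such that the $K(\nu)$ are nontrivial torus knots with $|m-n|\to\infty$.
Among all such data, choose one with the least number $r$ of fibers. Clearly $r\ge2$.
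If $\nu_1$ took a constant value $a$ on a subsequence, we could first perform the surgery $(a,-a,0,\ldots,0)$ and then discard the first fiber. The same applies to the other coordinates. So $|\nu_j|\to\infty$ for every $j$.

The exterior of $F$ is $\Sigma\times S^1$, where $\Sigma$ is a sphere with $r$ holes. It is irreducible. Let $M$ be the exterior of $K\cup F$.
If $M$ were reducible, then $K$ would lie in a ball in $\Sigma\times S^1$ and $K(\nu)$ would be constant. So $M$ is irreducible. As it has several boundary tori, its boundary is incompressible. We also have:
\begin{equation}\label{eq:annulus}
\mbox{no properly embedded annulus in $M$ joins $f_i$ to $f_j$, for $i\neq j$.}
\end{equation}
Indeed, the ends of such an annulus are homologous in $\Sigma\times S^1$, so they are coherently oriented fibers. Twisting along the annulus shows that $K(\nu)$ does not change when $1$ is added to $\nu_i$ and subtracted from $\nu_j$. We could then make $\nu_i=0$ throughout, contrary to the minimality of $r$.

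We claim that $T_1,\ldots,T_r$ lie in a single piece of the JSJ decomposition of $M$. Otherwise, some JSJ torus $T$ separates two of them.
It is incompressible in $\Sigma\times S^1$, as a compression would give a sphere separating two boundary components. So $T$ is isotopic in $\Sigma\times S^1$ to a vertical torus.
The side of $T$ that does not contain $K$ is then a product $\Sigma'\times S^1$ contained in $M$, with fiber $f_j$ on each $T_j$ in its boundary.
If it contains only one $T_j$, then $T$ is boundary parallel in $M$. If it contains more, then (\ref{eq:annulus}) fails. This proves the claim.

Let $M_0$ be this piece. It has at least one boundary torus other than the $T_j$. Let $M_0(\nu)$ be the result of filling all the $T_j$; it is a submanifold of the exterior of $K(\nu)$.

If $M_0$ is hyperbolic, then $M_0(\nu)$ is hyperbolic for all but finitely many terms of the sequence.
Otherwise $M_0$ is Seifert fibered. Let $\phi_j$ be its fiber on $T_j$. Any two of the $\phi_j$ are joined by a vertical annulus, and each $H_1(T_j)$ injects into $H_1(\Sigma\times S^1)$. So if $\phi_j$ had the slope of $f_j$ for one $j$, it would have it for all $j$, contrary to (\ref{eq:annulus}).
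Hence the intersection number of $\phi_j$ with $\mu_j+\nu_jf_j$ tends to infinity in absolute value, for every $j$. Thus $M_0(\nu)$ is eventually Seifert fibered with at least two singular fibers.

In both cases, $M_0(\nu)$ eventually has incompressible boundary and is not a product of a torus and an interval. The other JSJ pieces are not affected by the filling. So the boundary tori of $M_0(\nu)$ are incompressible in the exterior of $K(\nu)$.
In a torus knot exterior, all incompressible tori are boundary parallel. It follows that $M_0(\nu)$ is the exterior of $K(\nu)$, up to a collar. This rules out the hyperbolic case.

The Seifert fibration of the exterior of a nontrivial torus knot is unique up to isotopy, and its regular fibers are isotopic to the knot in $S^3$. So $K(\nu)$ is isotopic to the curve $\phi_1$ on $T_1$.
After the surgery, $T_1$ is still the preimage of a circle under the Hopf map, with fiber $f_1$. Therefore $|m-n|=|\phi_1\cdot f_1|$. This number does not depend on $\nu$, which is a contradiction.
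\end{proof}
\end{theorem}

\begin{corollary}
The Hopf crossing number of $T(2,2n+1)$ tends to infinity as $|n|\to\infty$. The Hopf crossing number of the left handed torus knot $T(n,-n-1)$ tends to infinity as $n\to\infty$.
\end{corollary}

In contrast, the mirror image $T(n,n+1)$ of the last knot has Hopf crossing number $0$ \cite{M1}. Our proof gives no explicit rate of growth.

By Theorem~\ref{thm:three} and the results of \cite{M2}, the number of classes of knots modulo $k$ is now known for every $k\neq4$: it is one for $k\le3$ and infinite for $k\ge5$.
The method of section~\ref{sec:three} does not carry over directly to $k=4$, because there is no bound on the nilpotency class of finite groups of exponent $4$.

\end{document}
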